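\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{List Size Bounds for Random Linear Codes:\\ A Short Proof by Greedy Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yuan and Zhu, and independently Silas, recently confirmed a conjecture of Guruswami, Li, Mosheiff, Resch, Silas and Wootters: over any fixed field $\F_q$, a random linear code of rate $1-h_q(p)-\varepsilon$ is list decodable from a $p$ fraction of errors with list size $h_q(p)/\varepsilon+O_{p,q}(1)$.

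We give a short, self-contained proof of this bound for all $q$, $p$ and $\varepsilon$. It consists of an estimate for the intersection of two Hamming balls, a first moment computation, and a greedy choice of an affine basis of the list. In particular, it does not use the span theorem of Guruswami, H{\aa}stad and Kopparty. For small $\varepsilon$, the same inequalities recover Silas's upper bound $\lfloor h_q(p)/\varepsilon\rfloor+1$.
\end{abstract}

\section{Introduction}

In list decoding~\cite{Eli57,Woz58}, a received word only has to determine a short list that contains the transmitted codeword. We call $\cC\subseteq\F_q^n$ \emph{$(p,L)$ list decodable} if no Hamming ball of radius $pn$ contains $L$ or more of its codewords. For $0<p<1-1/q$, bounded lists are achievable at every rate below $1-h_q(p)$, where
\[
h_q(p):=p\log_q\frac{q-1}{p}+(1-p)\log_q\frac1{1-p}.
\]
A uniformly random code whose rate is $\varepsilon$ below this capacity has list size $O(1/\varepsilon)$, by a union bound over all lists~\cite{Eli91}.

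For a random linear code that union bound fails, because linearly dependent words enter the code together. Zyablov and Pinsker~\cite{ZP81} applied it to an independent subset of the list and obtained list size $q^{O(1/\varepsilon)}$. Guruswami, H{\aa}stad and Kopparty~\cite{GHK11} reduced this to $O_{p,q}(1/\varepsilon)$. The core of their work is a \emph{span theorem}: the span of $\ell$ random points of a Hamming ball about the origin is very unlikely to contain more than $O_{p,q}(\ell)$ points of that ball.

\paragraph{The sharp list size.}
Over $\F_2$, Li and Wootters~\cite{LW21} refined the potential function argument of~\cite{GHSZ02} to get list size $h_2(p)/\varepsilon+O(1)$. Guruswami et al.~\cite{GLM22} showed that $h_q(p)/\varepsilon-O(1)$ is necessary over every field, and they predicted a matching upper bound.

\begin{conj}[\cite{GLM22}, list decoding part]
\label{conj:main}
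For fixed $q$ and $0<p<1-1/q$, list size $(1+o(1))h_q(p)/\varepsilon$ suffices with high probability for a random linear code of rate $1-h_q(p)-\varepsilon$, the $o(1)$ being taken as $\varepsilon\to0$.
\end{conj}

Yuan and Zhu~\cite[Theorem~1.2]{YZ26} proved the conjecture with the bound $\lceil h_q(p)/\varepsilon\rceil+O_{p,q}(1)$. Silas~\cite{Sil26} proved it independently, and showed that for small $\varepsilon$ the largest list has $\lfloor h_q(p)/\varepsilon\rfloor$ or $\lfloor h_q(p)/\varepsilon\rfloor+1$ elements. The polynomial method of Kumar and Mon~\cite{KM26} gives a bound that is uniform in $p$, with a larger leading constant. Some dependence on $p$ and $q$ is unavoidable: Epelbaum, Leonov and Mosheiff~\cite{ELM26} showed that no bound $C/\varepsilon$ with an absolute constant $C$ holds for all parameters. For average radius list decoding, which we do not consider, see~\cite{GLS26,YZ26}.

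The purpose of this paper is to give an elementary proof of the theorem of Yuan and Zhu.

\subsection{Overview of Our Approach and Contributions}

We regard $p$, $q$ and $\varepsilon$ as fixed and let $n$ grow. Write $h=h_q(p)$.

\subsubsection{Upper bound for list decoding}

After a translation, a list is the set $S$ of points of the ball $B$ about the origin that lie in one coset of the code. We reveal $S$ along a flag $V_0\subset V_1\subset\cdots\subset V_r$ of affine subspaces with $\dim V_i=i$. Let $t_i$ be the number of points of $S$ that appear at step $i$.

Consider the exponent of the expected number of such flags, in units of $n$. The starting point contributes $h$, and each step subtracts $\varepsilon$. A step with $t_i\ge2$ normally subtracts a further constant $c=c(p,q)$, because the new basis vector must then lie in two balls whose centers are far apart. Hence there are at most about $h/\varepsilon$ steps, and at most about $h/c$ of them reveal more than one point.

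The difficulty is that these few steps could reveal very many points. We remove it by choosing the flag \emph{greedily}, making each $t_i$ as large as possible. This forces
\[
t_i\le q\,t_{i-1}.
\]
The sequence $(t_i)$ can therefore become large only by passing through many steps with $t_i\ge2$. So every $t_i$ is $O_{p,q}(1)$, and $|S|=r+O_{p,q}(1)$.

There is one exception. If the coset contains a vector of small weight, a step may reveal up to $q-1$ points without the saving $c$. In that case we start the flag at this vector. The starting point then contributes only $h/q$, which more than compensates for the factor $q-1$.

\begin{thm}
\label{thm:intro-main}
For every prime power $q$ and every $0<p<1-1/q$ there is an integer $K=K(p,q)$ with the following property. For each $0<\varepsilon<1-h_q(p)$, a random linear code in $\F_q^n$ of rate $1-h_q(p)-\varepsilon$ is $\bigl(p,\lceil h_q(p)/\varepsilon\rceil+K\bigr)$ list decodable with probability $1-O_{p,q,\varepsilon}(q^{-\varepsilon n})$.
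\end{thm}

For large $n$ the failure probability is at most $q^{-\varepsilon n/2}$, so this is the full statement of~\cite[Theorem~1.2]{YZ26}. With a few more lines, Corollary~\ref{cor:exact} gives the upper bound $\lfloor h_q(p)/\varepsilon\rfloor+1$ of~\cite{Sil26} for small $\varepsilon$.

\subsubsection{Relation to earlier proofs}

The closest argument is that of Yuan and Zhu~\cite[Section~3]{YZ26}. From it we take the count over affine bases of the list, the saving from an intersection of two balls at each dependent step, and the separate treatment of shifts of small weight. The idea of accumulating such savings along a chain goes back to~\cite{GHK11}.

Yuan and Zhu enumerate the coefficient patterns of the list, extract a chain of increasing supports, and put it in triangular form by a change of variables. This handles lists of large affine dimension, and they invoke the span theorem for the others. The greedy flag replaces all four of these steps and treats every dimension at once.

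The inequality $t_i\le qt_{i-1}$ is classical in another setting: it is the averaging step behind the Griesmer bound~\cite{Gri60,SS65}. Greedy chains of subspaces also appear in the theory of greedy weights (see~\cite{JV21}). Our contribution is to apply this inequality to the list. Guruswami, Li and Singhal~\cite{GLS26} use a different greedy basis, ordered by weight, together with the span theorem. Of Silas's paper~\cite{Sil26} we have seen only the abstract, so we compare with its results and cannot rule out an overlap in method.

\paragraph{Organization.}
Section~\ref{sec:prelims} fixes notation and records a few elementary facts. Section~\ref{sec:list-size} contains the whole proof.

\section{Preliminaries}
\label{sec:prelims}

By a random linear code of rate $R$ we mean a subspace $\cC\subseteq\F_q^n$ drawn uniformly among those of dimension $k=\lfloor Rn\rfloor$. For fixed linearly independent vectors $\bz_1,\ldots,\bz_r$ with $r\le k$,
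\begin{equation}
\label{eq:contain}
\Pr[\bz_1,\ldots,\bz_r\in\cC]=\prod_{j=0}^{r-1}\frac{q^k-q^j}{q^n-q^j}\le q^{-(1-R)rn}.
\end{equation}
For $r>k$ the probability is zero, so the same upper bound holds.

\subsection{Notation}

Let $\wt(\bx)$ be the number of nonzero coordinates of $\bx$, and put
\[
h:=h_q(p),\qquad B:=\{\bx\in\F_q^n:\wt(\bx)\le pn\}.
\]
Multiplication by a nonzero scalar preserves weight, and hence preserves $B$.

Let $\nu$ be the distribution on $\F_q$ with mass $1-p$ at zero and mass $p/(q-1)$ at every other element, and let $\mu:=\nu^n$. Since $p/(q-1)<1-p$, the mass $\mu(\bx)$ decreases with $\wt(\bx)$, and so
\begin{equation}
\label{eq:mass}
\mu(\bx)\ge(1-p)^{(1-p)n}\Bigl(\frac p{q-1}\Bigr)^{pn}=q^{-hn}\qquad\text{for all }\bx\in B.
\end{equation}
Summing over $B$ gives the usual volume bound $|B|\le q^{hn}$, valid for every radius in $(0,1-1/q)$.

\subsection{Flats}

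A \emph{flat} is a translate of a linear subspace of $\F_q^n$. We use two facts about flats $V\subset W$.
\begin{itemize}
\item[(F1)] If $\dim W=\dim V+1$, then $W\setminus V$ is the union of $q-1$ translates of $V$. The line through two points in different translates meets $V$.
\item[(F2)] If $\dim W=\dim V+2$, then exactly $q+1$ flats lie strictly between $V$ and $W$, and they cover $W$.
\end{itemize}
To see them, translate so that $V$ contains the origin and pass to $W/V$, which is $\F_q$ in the first case and $\F_q^2$ in the second.

\section{Asymptotically Optimal List Size}
\label{sec:list-size}

Let $\cC$ be a random linear code of rate $1-h-\varepsilon$. The number of codewords within distance $pn$ of $\by$ equals $|(\cC-\by)\cap B|$. Our task is therefore to bound $|T\cap B|$ for all cosets $T$ of $\cC$.

Define $\tau\in(0,p)$ by $h_q(\tau)=h/q$. Call a vector \emph{light} if its weight is at most $\tau n$, and \emph{heavy} otherwise. There are at most $q^{hn/q}$ light vectors. We first show that $B$ has small overlap with each of its heavy translates. A bound of this form is~\cite[Lemma~3.3]{YZ26}; we derive it from the standard Bhattacharyya estimate.

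\begin{lemma}
\label{lem:two-balls}
There is a constant $c=c(p,q)>0$ such that, for every heavy $\bz$, at most $q^{(h-c)n}$ vectors $\bx\in B$ satisfy $\bx+\bz\in B$.
\end{lemma}

\begin{proof}
By~\eqref{eq:mass}, the number of such $\bx$ is at most
\[
q^{hn}\sum_{\bx\in\F_q^n}\sqrt{\mu(\bx)\mu(\bx+\bz)}
=q^{hn}\prod_{j=1}^n\sum_{a\in\F_q}\sqrt{\nu(a)\nu(a+z_j)}.
\]
The $j$-th factor is $1$ if $z_j=0$. Otherwise it is
\[
\rho:=2\sqrt{\frac{p(1-p)}{q-1}}+\frac{(q-2)p}{q-1}=1-\left(\sqrt{1-p}-\sqrt{\frac p{q-1}}\right)^2<1.
\]
The product is thus at most $\rho^{\tau n}$, and we take $c:=\tau\log_q(1/\rho)$.
\end{proof}

The union bound will run over the following objects, whose definition does not involve the code.

\begin{defn}
\label{def:chain}
A \emph{chain} of length $r\ge0$ is a sequence $\bx_0,\ldots,\bx_r$ of affinely independent points of $B$. An index $i\in\{1,\ldots,r\}$ is \emph{rich} if $\bx_i+\bz\in B$ for some heavy $\bz\in\spn\{\bx_0,\ldots,\bx_{i-1}\}$. To each chain we attach the parameters
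\[
(g,b):=
\begin{cases}
(h,\,1)&\text{if $\bx_0$ is heavy},\\
(h/q,\,q-1)&\text{if $\bx_0$ is light}.
\end{cases}
\]
\end{defn}

In either case there are at most $q^{gn}$ possibilities for $\bx_0$, and $bg\le h$. The next lemma is the only place where the randomness of $\cC$ is used.

\begin{lemma}
\label{lem:first-moment}
Let $0<\eta\le\varepsilon$. With probability $1-O_{p,q,\varepsilon}(q^{-\eta n})$, both of the following hold.
\begin{itemize}
\item[\textup{(i)}] Every nonzero codeword of $\cC$ is heavy.
\item[\textup{(ii)}] If a chain of length $r$ with $s$ rich indices lies in a coset of $\cC$, then $\varepsilon r+cs<g+\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq:contain}, property (i) fails with probability at most $q^{hn/q}q^{-(h+\varepsilon)n}\le q^{-\varepsilon n}$.

Every chain of length $r_0:=\lceil h/\varepsilon\rceil+1$ violates the inequality in (ii), and initial segments of chains are chains. So if (ii) fails, it fails for a chain of length at most $r_0$. Fix a length $r\le r_0$, the value of $g$, and the set of rich indices, of size $s$, such that $\varepsilon r+cs\ge g+\eta$. The number of ways to do so is bounded independently of $n$.

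We count the corresponding chains one vector at a time. There are at most $q^{gn}$ choices for $\bx_0$, and at most $q^{hn}$ for $\bx_i$ when $i$ is not rich. When $i$ is rich, there are at most $q^r$ choices for $\bz$, and then at most $q^{(h-c)n}$ for $\bx_i$ by Lemma~\ref{lem:two-balls}. A chain lies in a coset of $\cC$ exactly when the $r$ linearly independent vectors $\bx_i-\bx_0$ belong to $\cC$. By~\eqref{eq:contain}, the probability that this happens for one of our chains is at most
\[
q^{rs}\,q^{(g+hr-cs)n}\cdot q^{-(h+\varepsilon)rn}
=q^{rs}\,q^{(g-\varepsilon r-cs)n}\le q^{r_0^2}\,q^{-\eta n}.\qedhere
\]
\end{proof}

We now come to the main step, which is deterministic. It finds in every list a chain that controls the size of the list.

\begin{lemma}
\label{lem:greedy}
Let $T$ be a coset of a linear code whose nonzero codewords are all heavy, and suppose that $S:=T\cap B$ is nonempty. Then $S$ contains a chain, of length $r$ and with $s$ rich indices, such that
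\[
|S|\le1+b\,(r+sq^s).
\]
\end{lemma}

\begin{proof}
Let $\bx_0$ be a vector of minimum weight in $T$. It lies in $S$, and it determines $b$. Put $V_0:=\{\bx_0\}$ and $t_0:=1$. As long as $S\not\subseteq V_{i-1}$, choose an $i$-dimensional flat $V_i\supset V_{i-1}$ for which
\[
S_i:=S\cap(V_i\setminus V_{i-1})
\]
is as large as possible, and put $t_i:=|S_i|\ge1$. The process stops at some $V_r$, and then $|S|=1+t_1+\cdots+t_r$. Any choice of points $\bx_i\in S_i$ gives a chain in which $\bx_0,\ldots,\bx_i$ is an affine basis of $V_i$. In particular $V_i\subseteq T$, and $\spn\{\bx_0,\ldots,\bx_i\}=\spn(V_i)$ whatever the choice.

\medskip
\noindent\textbf{Claim 1: $t_i\le qt_{i-1}$ for $1\le i\le r$.}

For $i=1$ this holds because a line has $q$ points. For $i\ge2$, fact (F2) shows that $S_i$ is covered by the $q$ flats other than $V_{i-1}$ that lie strictly between $V_{i-2}$ and $V_i$. Each of them was a candidate at step $i-1$, so it contains at most $t_{i-1}$ points of $S\setminus V_{i-2}$.

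\medskip
\noindent\textbf{Claim 2: if $t_i>b$, then some choice of $\bx_i\in S_i$ makes $i$ rich.}

Suppose first that two distinct points $\bx,\bx'\in S_i$ lie in the same translate of $V_{i-1}$. Then $\bz:=\bx'-\bx$ is a difference of two distinct points of $V_{i-1}\subseteq T$. So $\bz$ lies in $\spn(V_{i-1})$, and it is heavy because it is a nonzero codeword. Since $\bx+\bz\in B$, we may take $\bx_i=\bx$.

If there is no such pair, then $b<t_i\le q-1$ by (F1). Hence $\bx_0$ is heavy, and by its minimality so is every vector of $T$. Take distinct $\bx,\bx'\in S_i$. By (F1), the line through them meets $V_{i-1}$ in a point $\bw$, so that $\bx'=\beta\bx+(1-\beta)\bw$ with $\beta\notin\{0,1\}$. The vector $\bz:=\beta^{-1}(1-\beta)\bw$ is heavy and lies in $\spn(V_{i-1})$. Since $\bx+\bz=\beta^{-1}\bx'\in B$, we may again take $\bx_i=\bx$.

\medskip
Choose $\bx_i$ according to Claim~2 when $t_i>b$, and arbitrarily in $S_i$ otherwise. Then $t_i\le b$ for $i=0$ and for every index that is not rich. By Claim~1, each rich index multiplies the preceding value by at most $q$, so $t_i\le bq^s$ for all $i$. Summing over the two kinds of indices gives $|S|\le1+br+s\cdot bq^s$.
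\end{proof}

The main theorem follows by combining the last two lemmas. Set $m:=\lceil h/c\rceil$ and $K:=q+mq^{m+1}$; both depend only on $p$ and $q$.

\begin{thm}[Theorem~\ref{thm:intro-main}, restated]
\label{thm:main}
Let $0<\varepsilon<1-h$. With probability $1-O_{p,q,\varepsilon}(q^{-\varepsilon n})$, every Hamming ball of radius $pn$ contains fewer than $h/\varepsilon+K$ codewords of $\cC$.
\end{thm}

\begin{proof}
Suppose that $\cC$ satisfies (i) and (ii) of Lemma~\ref{lem:first-moment} for some $\eta\le\varepsilon$. Let $S=T\cap B$ be nonempty, where $T$ is a coset of $\cC$, and take the chain given by Lemma~\ref{lem:greedy}. By (ii),
\[
r<\frac{g-cs}{\varepsilon}+1.
\]
If $s\ge1$, then $r\ge1$, and this inequality gives $cs<g\le h$. Thus $s\le m$ in all cases. Since $b\le q-1$, we obtain
\begin{equation}
\label{eq:final}
|S|\le1+b\,(r+sq^s)<\frac{b(g-cs)}{\varepsilon}+1+b+bmq^m\le\frac{b(g-cs)}{\varepsilon}+K.
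\end{equation}
As $bg\le h$, the right side is at most $h/\varepsilon+K$. Taking $\eta=\varepsilon$ gives the stated probability.
\end{proof}

For small $\varepsilon$, inequality~\eqref{eq:final} also removes the additive constant.

\begin{cor}[The upper bound of Silas~\cite{Sil26}]
\label{cor:exact}
Let $\delta:=\min\{c,h/q\}$ and $0<\varepsilon<\min\{\delta/K,\,1-h\}$. With probability $1-q^{-\Omega_{p,q,\varepsilon}(n)}$, every Hamming ball of radius $pn$ contains at most $\lfloor h/\varepsilon\rfloor+1$ codewords of $\cC$.
\end{cor}

\begin{proof}
Repeat the preceding proof with $\eta:=\varepsilon(\lfloor h/\varepsilon\rfloor+1)-h\in(0,\varepsilon]$. If $\bx_0$ is light or $s\ge1$, then $b(g-cs)\le h-\delta$, and~\eqref{eq:final} gives $|S|<h/\varepsilon$. Otherwise $b=1$ and $s=0$, so $|S|\le r+1$ by Lemma~\ref{lem:greedy}. Property (ii) now reads $\varepsilon r<h+\eta$, that is, $r\le\lfloor h/\varepsilon\rfloor$.
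\end{proof}

\begin{rmk}
We have not optimized $K$. The proof uses the distribution of $\cC$ only through the upper bound in~\eqref{eq:contain}, so both results hold for every ensemble of linear codes that satisfies this bound.
\end{rmk}

\paragraph{Acknowledgment of AI assistance.}
The proof and the text of this paper were produced by an AI model.

\end{document}
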